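# A short proof of the sharp existence criterion for Hardy–Sobolev type systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Villavert determined exactly when the Hardy–Sobolev integral system has a positive solution for some coefficients bounded above and below. We prove his theorem in about a page. Necessity follows from a single differential inequality, with no iteration and no separate sublinear or borderline case. Sufficiency follows from one monotone limit. We also give short proofs of his companion results: the equivalence of polyharmonic and integral systems, and the radial Liouville theorems.

## 1. Introduction

Let $0<\alpha<n$, $p,q>0$ and $\sigma_1,\sigma_2<\alpha$. Put
$$d=n-\alpha,\qquad a=\alpha-\sigma_1,\qquad b=\alpha-\sigma_2,\qquad Ih(x)=\int_{\mathbb R^n}\frac{h(y)}{|x-y|^{d}}\,dy .$$
Thus $a,b,d>0$. We consider the system
$$u=c_1(x)\,I\big(|y|^{-\sigma_1}v^q\big),\qquad v=c_2(x)\,I\big(|y|^{-\sigma_2}u^p\big).\tag{1}$$
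A function is *double bounded* if it lies between two positive constants. A *positive solution* is a pair of measurable functions that are positive and finite and satisfy (1) almost everywhere.

The main theorem is the following [V, Theorem 2].

**Theorem A.** *System (1) has a positive solution for some double bounded $c_1,c_2$ if and only if*
$$pq>1,\qquad \theta_1:=\frac{a+qb}{pq-1}<d,\qquad \theta_2:=\frac{b+pa}{pq-1}<d.\tag{2}$$
*When (2) holds, $u,v,c_1,c_2$ can be taken continuous, with (1) valid at every point.*

Since $a+qb=\alpha(q+1)-(\sigma_1+\sigma_2q)$ and $b+pa=\alpha(p+1)-(\sigma_2+\sigma_1p)$, this is exactly Villavert's criterion. His additional assumptions $n\ge3$ and $\sigma_i\ge0$ are not needed.

### Previous results and proofs

For $\alpha=2$ without weights, the nonexistence statement goes back to Mitidieri [M] and Serrin–Zou [SZ]. Armstrong–Sirakov [AS] gave a proof by the maximum principle. Liouville theorems for weighted integral systems were obtained by Caristi–D'Ambrosio–Mitidieri [CDM] and D'Ambrosio–Mitidieri [DM]. Lei–Li [LL] proved Theorem A for $\sigma_1=\sigma_2=0$, and [V] extends their method to weights.

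The necessity proof in [V] iterates decay exponents, distinguishing $pq<1$, $pq=1$ and $\max\theta_i>d$. It then uses a different argument when $\max\theta_i=d$.

The iteration can already be avoided. The shortest complete route that I can assemble from the literature has three parts.

1. Comparing the minima of $u$ and $v$ on balls excludes $pq\le1$. See Le [Le, §4, Step 1], who follows [O].
2. Comparing the masses of the two sources on balls excludes $\max\theta_i>d$. See [Le, §4, Step 2] and Li–Lu–Zhang [LLZ, §2.3].
3. If $\max\theta_i=d$, one first shows that a source is integrable. One then repeats the estimate on annuli to show that its integral is zero [LL, V].

Parts 1 and 2 are written for constant coefficients in those papers, but they adapt directly. For sufficiency, [LL, V] insert explicit profiles and estimate the potential on three regions.

### What is new

The contribution is the proofs. Apart from slightly weaker hypotheses, the statements are Villavert's.

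* **Necessity has one case.** We follow only the mass $F(r)$ of one source in the ball of radius $r$. Since $r^{-d}F(r)$ is bounded, any exponent $pq$ at or below the borderline value $s$ can be replaced by $s$. This gives $rF'\ge cF^s$ with $s>1$, which no positive function satisfies on a half-line. This one inequality replaces all three parts above.
* **Sufficiency needs no regional estimates.** One change of variables gives the exact asymptotics of the potential, and hence the upper and lower bounds together.

The ingredients are classical. The kernel bound (3) below is used in [LL, V, Le, LLZ], and the decay rates of our profiles are those of [LL, V]. Integrating $F'/F^s$ is the Abel–Dini argument familiar from ODE blow-up. For a single fractional inequality, Jleli–Samet [JS] recently obtained a sharp integral criterion, also starting from a radial minorant.

Section 2 contains the entire proof of Theorem A. Sections 3 and 4 prove the remaining theorems of [V] and are not needed for it.

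Throughout, $B_r$ is the ball of radius $r$ about the origin. The constants in $\lesssim$ and $\gtrsim$ are positive. They may depend on the parameters and the solution, but not on the point or the radius.

## 2. Proof of Theorem A

### Necessity

We use only one property of $I$. For $h\ge0$,
$$Ih(x)\ge(2r)^{-d}\int_{B_r}h\qquad\text{whenever }|x|\le r.\tag{3}$$

Let $(u,v)$ be a positive solution, and put
$$f=|y|^{-\sigma_1}v^q,\qquad F(r)=\int_{B_r}f,\qquad w(r)=r^{-d}F(r),\qquad s=1+\frac{a+qb}{d}>1 .$$
The first two conditions in (2) together say that $pq>s$. Suppose instead that $pq\le s$.

By (3), $If\gtrsim w(r)$ on $B_r$. Since $If$ is finite at some point of $B_1$, the function $w$ is bounded on $[1,\infty)$. Also $u\gtrsim w(r)$ a.e. in $B_r$, so (3) gives
$$I\big(|y|^{-\sigma_2}u^p\big)(x)\gtrsim r^{-d}\,r^{n-\sigma_2}\,w(r)^p=r^b\,w(r)^p\qquad\text{for }|x|=r .$$
By the second equation of (1), for a.e. $x$ with $r=|x|\ge1$,
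$$f(x)\gtrsim r^{qb-\sigma_1}w(r)^{pq}\gtrsim r^{qb-\sigma_1}w(r)^{s}=r^{-n}F(r)^s .$$
The second inequality holds because $w$ is bounded and $pq\le s$. The equality holds because $sd=n-\sigma_1+qb$.

The function $F$ is positive and locally absolutely continuous. Integrating the last estimate over spheres gives $F'(r)\gtrsim F(r)^s/r$ for a.e. $r\ge1$. Therefore
$$\log R\lesssim\int_1^R\frac{F'(r)}{F(r)^s}\,dr\le\frac{F(1)^{1-s}}{s-1}\qquad\text{for all }R>1,$$
which is absurd. Hence $pq>1$ and $\theta_1<d$. Exchanging the two equations gives $\theta_2<d$.

### Sufficiency

Assume (2). The definitions of $\theta_1$ and $\theta_2$ give
$$\sigma_1+q\theta_2=\alpha+\theta_1,\qquad \sigma_2+p\theta_1=\alpha+\theta_2.\tag{4}$$
Take
$$u=(1+|x|)^{-\theta_1},\qquad v=(1+|x|)^{-\theta_2},\qquad f=|x|^{-\sigma_1}v^q,\qquad g=|x|^{-\sigma_2}u^p.\tag{5}$$

The positive radial function $If$ is finite and continuous, because it is a sum of two convolutions of type $L^t*L^{t'}$ with conjugate exponents. Indeed, $f\in L^t$ for all $t$ near $n/\alpha$, since $\sigma_1<\alpha<\alpha+\theta_1$. The kernel $|x|^{-d}$ lies in $L^{t'}(B_1)$ for $t>n/\alpha$, and in $L^{t'}(\mathbb R^n\setminus B_1)$ for $1<t<n/\alpha$.

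Let $|e|=1$ and substitute $y=rz$. By (4) and monotone convergence, as $r\to\infty$,
$$r^{\theta_1}If(re)=\int_{\mathbb R^n}\frac{dz}{|e-z|^{d}\,|z|^{\sigma_1}\,(r^{-1}+|z|)^{q\theta_2}}\ \longrightarrow\ \int_{\mathbb R^n}\frac{dz}{|e-z|^{d}\,|z|^{\alpha+\theta_1}} .$$
The last integral converges at $e$ since $d<n$, at $0$ since $\theta_1<d$, and at infinity since $\theta_1>0$.

Thus $c_1:=u/If$ is positive and continuous, and has a finite positive limit at infinity. So it is double bounded. By symmetry the same holds for $c_2:=v/Ig$, and (1) holds at every point. $\qquad\blacksquare$

**Remarks.** Necessity used only the lower bounds on $c_1,c_2$, so it applies to supersolutions.

If $p=q$ and $\sigma_1=\sigma_2=\sigma$, the construction gives $u=v$ and $c_1=c_2$, and (2) reads $p>(n-\sigma)/(n-\alpha)$. This proves the scalar criterion [V, Theorem 3(i)].

## 3. The polyharmonic system

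In this section $\alpha=2k<n$ with $k$ a positive integer. Let $\Phi=\gamma|x|^{2k-n}$, with $\gamma>0$, be the fundamental solution of $(-\Delta)^k$.

**Theorem B.** *For $1\le i\le L$, let $u_i\in C(\mathbb R^n)$ and $g_i\in L^t_{\rm loc}(\mathbb R^n)$ be nonnegative, where $n/(2k)<t<\infty$. Suppose that for some $\sigma<2k$ and $p_1,\dots,p_L>1$,*
$$\sum_j g_j(x)\gtrsim|x|^{-\sigma}\sum_j u_j(x)^{p_j}\qquad\text{for }|x|\ge1.\tag{6}$$
*Then the following are equivalent:*

*(i) $(-\Delta)^ku_i=g_i$ in the sense of distributions on $\mathbb R^n\setminus\{0\}$, for all $i$.*

*(ii) $u_i(x)=\gamma\,Ig_i(x)$ for all $x\ne0$ and all $i$.*

*When they hold, (ii) also holds at $x=0$.*

This contains [V, Theorem 1]. There $u_i\in C^{2k}(\mathbb R^n\setminus\{0\})\cap C(\mathbb R^n)$, condition (6) is assumed for all $x\ne0$, and
$$g_i=|x|^{-\sigma_i}f_i(x,u_1,\dots,u_L)$$
with $f_i$ smooth and $\sigma_i<2k$. Such $g_i$ lie in $L^t_{\rm loc}$ for some $t>n/(2k)$, and (i) is then the same as the pointwise equation. As in the proof in [V], the "suitable constant" of that theorem is the factor $\gamma$ in front of the integral.

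Following Chen–Li [CL], Villavert first proves $(-\Delta)^ju_i>0$ by repeated averaging, re-centering and iteration. For the scalar equation, Ngô–Ye [NY] give a shorter route. They prove an a priori estimate with the power cutoffs of Mitidieri–Pohozaev [MP], deduce decay of averages on annuli, and obtain the representation formula of [CDM] from that decay.

We put the power cutoff directly on the fundamental solution. One inequality then gives both the a priori bound and the representation. The origin is removed as in [NY, §4].

*Proof.* Assume (ii), and let $\varphi\in C_c^\infty(\mathbb R^n)$. Since $\int u_i|\Delta^k\varphi|<\infty$, Fubini's theorem gives
$$\int u_i\,(-\Delta)^k\varphi=\int g_i\,\big(\Phi*(-\Delta)^k\varphi\big)=\int g_i\,\varphi .\tag{7}$$
So (i) holds.

Now assume (i). Fix $\eta\in C_c^\infty(B_2)$ with $0\le\eta\le1$ and $\eta=1$ on $B_1$, and put $\eta_R=\eta(\cdot/R)$. For $\varphi\in C_c^\infty(\mathbb R^n)$, testing (i) with $(1-\eta_\rho)\varphi$ gives
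$$\int u_i(-\Delta)^k\varphi-\int g_i\varphi=\int u_i(-\Delta)^k(\eta_\rho\varphi)-\int g_i\eta_\rho\varphi=O(\rho^{n-2k})+o(1)$$
as $\rho\to0$. Hence (i) holds on all of $\mathbb R^n$.

Choose a positive integer $m$ with $(m-2k)p_i\ge m$ for all $i$, and let $K_R=\eta_R^m\Phi$. Then $(-\Delta)^kK_R=\delta_0+E_R$, where $E_R$ is smooth and supported in $A_R=\{R\le|z|\le2R\}$. By Leibniz's rule,
$$|E_R|\lesssim R^{-n}\eta_R^{m-2k}.$$
Since $K_R$ has compact support, we may convolve it with the equation to get
$$K_R*g_i=u_i+E_R*u_i .$$
Both sides are continuous, the left because $K_R\in L^{t'}$. So the identity holds at every point.

Fix $x\in\mathbb R^n$. Write $J_i(R)=(K_R*g_i)(x)$ and $J=\sum_iJ_i$; these numbers are finite. Let $R\ge2|x|+2$. For $z\in A_R$ we have $1\le R/2\le|x-z|\le3R$ and $R^{-n}\lesssim R^{-2k}\Phi(z)$. Jensen's inequality, the choice of $m$, and (6) give
$$|J_i(R)-u_i(x)|^{p_i}\lesssim R^{-n}\int_{A_R}u_i(x-z)^{p_i}\,\eta_R(z)^m\,dz\lesssim R^{\sigma-2k}J(R).$$
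Since $\sigma<2k$ and $J^{1/p_i}\le1+J$, it follows that
$$|J_i(R)-u_i(x)|\le o(1)\,\big(1+J(R)\big)\qquad(R\to\infty).\tag{8}$$
Summing (8) over $i$ shows that $J(R)$ stays bounded. Then (8) gives $J_i(R)\to u_i(x)$.

On the other hand, $\mathbf 1_{B_R}\Phi\le K_R\le\Phi$, so $J_i(R)\to\gamma\,Ig_i(x)$ by monotone convergence. This proves (ii). $\qquad\blacksquare$

**Corollary** ([V, Corollary 1]). *Let $\alpha=2k$ and $p,q>1$. The system*
$$(-\Delta)^ku=c_1|x|^{-\sigma_1}v^q,\qquad(-\Delta)^kv=c_2|x|^{-\sigma_2}u^p\qquad\text{in }\mathbb R^n\setminus\{0\}$$
*has a positive solution in $C^{2k}(\mathbb R^n\setminus\{0\})\cap C(\mathbb R^n)$ for some double bounded $c_1,c_2$ if and only if (2) holds.*

*Proof.* A solution satisfies (6) with $\sigma=\max(\sigma_1,\sigma_2)$. By Theorem B it solves (1) with other double bounded coefficients. So (2) holds by Theorem A.

Conversely, take $u,v,f,g$ from (5), and set $U=\gamma If$ and $V=\gamma Ig$. By Section 2, $U$ and $V$ are continuous, and $u/U$ and $v/V$ are double bounded. The computation (7) gives
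$$(-\Delta)^kU=f=(v/V)^q\,|x|^{-\sigma_1}V^q,\qquad(-\Delta)^kV=g=(u/U)^p\,|x|^{-\sigma_2}U^p .$$
Since $f$ and $g$ are smooth away from $0$, so are $U$ and $V$, by elliptic regularity. $\qquad\blacksquare$

The symmetric case $p=q$, $\sigma_1=\sigma_2$ gives [V, Theorem 3(ii)].

## 4. The radial Liouville theorems

The last results of [V], Theorems 4 and 5, concern constant coefficients. They are now known without radial symmetry, by much longer arguments [O], [Le, Theorem 1.5]. For radial solutions we use the usual Pohozaev dilation argument, with Hölder's inequality in place of the integrations by parts.

**Theorem C.** *Let $2\le\alpha<n$. Suppose that positive radial functions $u,v\in C(\mathbb R^n)$ satisfy (1) with $c_1=c_2=1$ at every $x\ne0$. Then*
$$P+Q\le n-\alpha,\qquad\text{where}\quad P=\frac{n-\sigma_2}{p+1},\quad Q=\frac{n-\sigma_1}{q+1}.$$
*In particular, for $\sigma<\alpha$, the equation $u=I(|y|^{-\sigma}u^p)$ has no such solution if $0<p<\frac{n+\alpha-2\sigma}{n-\alpha}$.*

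*Proof.* By Theorem A, $pq>1$. Put $\tau=\theta_1+\theta_2-d$. By (4),
$$\sigma_2+(p+1)\theta_1=\sigma_1+(q+1)\theta_2=n+\tau,\qquad\text{so}\qquad P+Q-d=\frac{(pq-1)\,\tau}{(p+1)(q+1)} .$$
Suppose that $P+Q>d$. Then $\tau>0$.

Let $M(r,\rho)$ be the mean of $|re-\rho\omega|^{-d}$ over unit vectors $\omega$, where $|e|=1$. It is symmetric in $(r,\rho)$ and homogeneous of degree $-d$. Since $0<d\le n-2$, the kernel is superharmonic, so $M$ is nonincreasing in $\rho$, and hence also in $r$. For $\lambda\ge1$ this gives
$$\lambda^{-d}M(r,\rho)=M(\lambda r,\lambda\rho)\le M(\lambda r,\rho)\le M(r,\rho).$$
Integrating against the radial sources shows that $u$ and $v$ are nonincreasing in $r$, and that
$$|u(\lambda x)-u(x)|\le|\lambda^{-d}-1|\,u(x)\qquad\text{for all }\lambda>0.\tag{9}$$

By monotonicity and (3), $u(r)\gtrsim r^av(r)^q$ and $v(r)\gtrsim r^bu(r)^p$. Hence $u(r)\lesssim r^{-\theta_1}$. So $|x|^{-\sigma_2}u^{p+1}$ is $O(|x|^{-n-\tau})$ at infinity, and its integral $\mathcal E$ over $\mathbb R^n$ is finite and positive.

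For $\lambda>0$, Tonelli's theorem and (1) give
$$H(\lambda):=\int u(\lambda x)\,u(x)^p\,|x|^{-\sigma_2}dx=\lambda^{-d}\int v(y/\lambda)\,v(y)^q\,|y|^{-\sigma_1}dy .$$
In particular $H(1)=\mathcal E=\int|y|^{-\sigma_1}v^{q+1}$. Hölder's inequality, applied to each of the two integrals, yields
$$H(\lambda)\le\lambda^{-P}\mathcal E\qquad\text{and}\qquad H(\lambda)\le\lambda^{Q-d}\mathcal E,$$
with equality at $\lambda=1$.

A monotone function is differentiable almost everywhere, so (9) and dominated convergence show that $H'(1)$ exists. Both upper bounds touch $H$ at $\lambda=1$, so
$$-P\mathcal E=H'(1)=(Q-d)\mathcal E .$$
Thus $P+Q=d$, a contradiction. The scalar statement is the case $u=v$, $p=q$, $\sigma_1=\sigma_2$. $\qquad\blacksquare$
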